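\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}

\begin{document}

\title{Acylindrically hyperbolic groups are maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

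\begin{abstract}
We show that every countable acylindrically hyperbolic group with no non-trivial finite normal subgroup (for instance, a non-abelian free group) is isomorphic to a maximal-closed subgroup of $S_\omega$, which can be chosen $k$-transitive for any given $k\geq2$. We also construct a finitely generated simple group which has such an action for every $k$, but no highly transitive action.
\end{abstract}

\maketitle

A proper closed subgroup of $S_\omega$ is \emph{maximal-closed} if no closed group lies strictly between it and $S_\omega$. Equivalently, adjoining any one new permutation to it produces a highly transitive group. The first examples came from $\omega$-categorical structures \cite{Cam,MN,Tho}, and Agarwal and Kompatscher \cite{AK} found continuum many of this kind. Bodirsky and Macpherson \cite{BM}, answering a question of Junker and Ziegler \cite{JZ}, gave an example which is not oligomorphic. They asked whether a maximal-closed group can be countable.

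It can. Kaplan and Simon \cite{KS} proved that $AGL_n(\Qq)$ for $n\geq2$ and $PGL_n(\Qq)$ for $n\geq3$ are maximal-closed. Bogomolov and Rovinsky \cite{BR} proved the same for $P\Gamma L_n(F)$, where $n\geq3$ and $F$ is any infinite field. To our knowledge, all the countable examples in the literature are of these forms. They are collineation groups of classical geometries, they are Jordan groups, and none is 3-transitive. No finitely generated example seems to have been known. So one might expect countable maximal-closed groups to be scarce, and perhaps classifiable.

We show that they are abundant. \emph{A countable acylindrically hyperbolic group is isomorphic to a maximal-closed subgroup of $S_\omega$ if and only if it has no non-trivial finite normal subgroup} (Theorem \ref{thm:main}). For each $k\geq2$ such a group is, in continuum many ways, the full automorphism group of a Steiner $k$-system on which it is $k$-transitive and maximal-closed. These systems have no proper non-trivial definable reducts either. The theorem covers non-abelian free groups, all non-cyclic torsion-free hyperbolic groups, the mapping class groups of closed orientable surfaces of genus at least 3, the groups $\operatorname{Out}(F_n)$ for $n\geq3$, and all free products of two non-trivial countable groups except the infinite dihedral group (see \cite{HO}). In particular, every countable group embeds in a finitely generated maximal-closed group.

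Hull and Osin \cite{HO} proved that the same groups embed \emph{densely} in $S_\omega$. They asked whether a countable group with a faithful $k$-transitive action for every $k$ must have a faithful highly transitive action \cite[Question 6.2]{HO}; the question is repeated in \cite{FLMS,LM}. Our second result gives a negative answer. There is a 2-generated simple group which has exactly one 2-transitive action for each $k\geq2$, and no others, and the $k$-th action is $k$-transitive and maximal-closed (Theorem \ref{thm:simple}). In these actions non-trivial elements fix only finitely many points, so we do not get Jordan groups.

Here is the plan of the proof. We isolate two transitivity conditions on a Steiner system which force every larger group to be highly transitive. As in \cite{KS}, the point is to exclude Steiner systems of higher degree, but our conditions involve only finite tuples and we do not need the classification of Jordan groups. We meet the conditions one at a time. Each time we adjoin a free generator $t$ which performs a prescribed partial isomorphism, and then replace $t$ by a sufficiently generic element of the group. For actions on pure sets this is the method of Chaynikov \cite{Cha} and Hull and Osin \cite{HO}. The new difficulty is that the group must become very transitive and yet remain closed. We plant certain finite arrangements of blocks, called frames, which encode a Cayley graph, and we show that no other frame ever appears. Frames play the part that confined configurations play in Mendelsohn's construction of projective planes with a given group \cite{Men}. For the simple group we replace the choice of a generic element by a theorem of Minasyan \cite{Min}, and we control subgroups as he and Ol'shanskii \cite{Ols} do.

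\section{Acylindrically hyperbolic groups are maximal}

\begin{defn}
Let $k\geq2$. A \emph{Steiner $k$-system} is a set $X$ of \emph{points} with a family of at least two subsets, the \emph{blocks}, such that any $k$ distinct points lie in exactly one block. In this paper we also require every block to be infinite. Points lying in one block are \emph{collinear}. As a first order structure, the system is $X$ with the relation of collinearity on $(k+1)$-tuples.
\end{defn}

A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic space \cite{Osi}. We use this only through Fact \ref{fac:DGO}. A \emph{definable reduct} of a structure $M$ is a structure on the same set whose relations are $\emptyset$-definable in $M$. It is \emph{proper} if it does not define all the relations of $M$ without parameters, and \emph{trivial} if its relations are definable from equality.

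\begin{thm}\label{thm:main}
Let $G$ be a countable acylindrically hyperbolic group and let $k\geq2$. The following are equivalent:
\begin{enumerate}
\item $G$ has no non-trivial finite normal subgroup.
\item $G$ is isomorphic to a maximal-closed subgroup of $S_\omega$.
\item $G$ is isomorphic to the automorphism group of a countable Steiner $k$-system, and this permutation group is $k$-transitive and maximal-closed.
\end{enumerate}
When they hold, (3) is witnessed by $2^{\aleph_0}$ systems with pairwise non-conjugate automorphism groups, none of which has a proper non-trivial definable reduct.
\end{thm}

\begin{assumption}\label{asm}
Throughout this section we fix $k\geq2$, put $r=2k+3$, and fix pairwise distinct integers $r_0,r_1,r_2,\ldots\geq r$. Until Section \ref{sub:small}, $G$ is an arbitrary group. We write $G_{(S)}$ for the pointwise stabilizer of a set $S$.
\end{assumption}

\subsection{Rich groups}

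\begin{defn}
A group $G$ acting on a Steiner $k$-system is \emph{rich} if:
\begin{itemize}
\item[(R1)] For each $m\geq k$, $G$ is transitive on the tuples $(a_1,\ldots,a_m,p)$ in which the $a_i$ are distinct points of a block $\bb$ and $p\notin\bb$.
\item[(R2)] Whenever $S$ is a finite subset of a block $\bb$ with $|S|\geq k$, and $p\neq z$ are points outside $\bb$, the orbit of $z$ under $G_{(S\cup\{p\})}$ has infinitely many points in some block.
\end{itemize}
\end{defn}

By (R1), a rich group is transitive on the blocks, and on the $m$-tuples of distinct collinear points for every $m$. So it is $k$-transitive, and it has exactly two orbits on $(k+1)$-tuples of distinct points.

\begin{prop}\label{prop:rich}
Let $G$ be a rich group of automorphisms of a Steiner $k$-system on a set $X$ of any size. Then every permutation group $H\geq G$ of $X$ which does not preserve the system is highly transitive.
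\end{prop}

\begin{proof}
Since $H$ does not preserve collinearity, it fuses the two orbits of $G$ on $(k+1)$-tuples. So it is $(k+1)$-transitive. Suppose that $H$ is $m$-transitive but not $(m+1)$-transitive, where $m\geq k+1$.

Let $S$ consist of $m$ points of a block $\bb$. The orbits of $G_{(S)}$ on $X\setminus S$ are $\bb\setminus S$ and $X\setminus\bb$. As $H_{(S)}$ is not transitive on $X\setminus S$, it preserves $\bb$. Now let $h\in H$ and suppose that $h\bb\cap\bb$ contains an $m$-set $S$. Some $g\in G$ agrees with $h^{-1}$ on $S$, and $g\bb=\bb$. Then $hg\in H_{(S)}$, so $h\bb=\bb$. Thus any $m$ points lie in exactly one $H$-translate of $\bb$. All the blocks are among these translates.

Take $S\subseteq\bb$ of size $m-1\geq k$ and $p\notin\bb$, and let $\cc$ be the translate containing $S\cup\{p\}$. Then $\cc\cap\bb=S$, and $\cc$ is infinite and invariant under $G_{(S\cup\{p\})}$. Apply (R2) to a point $z\in\cc\setminus(S\cup\{p\})$. It shows that $\cc$ shares infinitely many points with some block, so $\cc$ is that block. As $\cc$ contains $k$ points of $\bb$, we get $\cc=\bb$. This contradicts $p\in\cc$.
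\end{proof}

The following deduction is modelled on an observation of Evans recorded in \cite{KS}.

\begin{cor}\label{cor:definable}
A Steiner $k$-system $M$ with a rich group of automorphisms has no proper non-trivial definable reduct.
\end{cor}

\begin{proof}
Let $M^*$ be a special elementary extension of $M$. Then $M^*$ and its definable reducts are $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous \cite[Section 10.4]{Hod}, and $M^*$ is a Steiner $k$-system.

We check that $\Aut(M^*)$ is rich. For fixed $m$, all the tuples in (R1) satisfy the same formulas in $M$, hence in $M^*$. This gives (R1). For each formula $\varphi$ and each $n$, the following first order statement holds in $M$: if $(S,p,z)$ is as in (R2) and satisfies $\varphi$, then $\varphi(S,p,x)$ has $n$ distinct collinear solutions. By saturation, for $(S,p,z)$ as in (R2) in $M^*$, the type of $z$ over $S\cup\{p\}$ has infinitely many realizations in one block. This gives (R2).

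In a proper reduct of $M^*$ collinearity is not $\emptyset$-definable. So some collinear tuple has the same type in the reduct as some non-collinear one, and an automorphism of the reduct maps the first to the second. By Proposition \ref{prop:rich} the automorphism group of the reduct is highly transitive. Hence the reduct is trivial, and so is the corresponding reduct of $M$.
\end{proof}

\subsection{Frames}

We will approximate Steiner systems by their partial versions, viewed as graphs.

\begin{defn}
A \emph{configuration} is a bipartite graph whose vertices are divided into \emph{points} and \emph{blocks}. We write $p\in\bb$ for adjacency, $\bb\cap\cc$ for the set of common neighbours, and $d$ for the path metric. If $p\neq q$ are points outside a block $\bb$, a \emph{secant} of $(\bb,p,q)$ is a block containing $p$, $q$ and $k-1$ points of $\bb$. The configuration is \emph{admissible} if:
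\begin{itemize}
\item[(A1)] Two distinct blocks have fewer than $k$ common points.
\item[(A2)] No triple $(\bb,p,q)$ has two distinct secants.
\end{itemize}
A \emph{frame} is a finite set of at least $r$ blocks such that any two of them have a common point and no three do.
\end{defn}

Each block of a frame has at least $r-1>k$ points.

\begin{rem}\label{rem:bad}
Suppose that (A1) holds and that $\cc_1\neq\cc_2$ are secants of $(\bb,p,q)$. Call $\{\bb,\cc_1,\cc_2\}$ a \emph{bad triple}. By (A1) for $\cc_1$ and $\cc_2$, at most $k-3$ points lie on all three blocks. Hence any two of the three share at least two points outside the third. It follows that each of the three has at least $k+1$ points in the union of the other two.
\end{rem}

Suppose that $G$ comes with a sequence of elements $s_1,s_2,\ldots$. In a quotient or a supergroup of $G$ we always use the corresponding sequence. For $n\leq\omega$ define a weighted graph $\Delta_n(G)$ as follows. Its vertices are the elements $g\in G$, of weight $r_0$, and the triples $(g,i,j)$, of weight $r_{3(i-1)+j}$, where $g\in G$, $i$ is an integer with $1\leq i\leq n$, and $j\in\{1,2,3\}$. Its edges are those of the paths
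\[
g,\quad(g,i,1),\quad(g,i,2),\quad(g,i,3),\quad gs_i.
\]
This graph has no triangles, and the neighbours of any vertex have distinct weights.

To get the graph $\Theta_n(G)$, replace each vertex $v$ of weight $l$ by the clique $C_v=\{v\}\times\{1,\ldots,l\}$, and join all of $C_v$ to all of $C_{v'}$ whenever $v$ and $v'$ are adjacent. Every clique of $\Theta_n(G)$ lies over a vertex or an edge of $\Delta_n(G)$. The group $G$ acts on the left, freely on the vertices and on the edges. Call a clique \emph{large} if it has at least $r$ elements.

\begin{defn}
Let $G$ act on a configuration $I$. A \emph{marking of level $n$} is an equivariant map $\iota$ from the vertices of $\Theta_n(G)$ to the blocks of $I$ which is injective on each clique, and such that $C\mapsto\iota(C)$ is a bijection from the large cliques onto the frames of $I$.

A \emph{stage} consists of a countable group $G$, an admissible configuration $I$ on which $G$ acts with finitely many orbits of vertices and of edges, and a marking of finite level.
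\end{defn}

The \emph{initial stage} over $G$ has the vertices of $\Theta_0(G)$ as blocks and the edges of $\Theta_0(G)$ as points, with the obvious incidence and marking. Here $G$ acts freely.

\begin{lem}\label{lem:rigid}
Suppose that $s_1,s_2,\ldots$ enumerate $G$, and that $G$ acts richly on a Steiner $k$-system $I$ with a marking of level $\omega$. Then the map $G\to\Aut(I)$ is an isomorphism, and the set $\{r_0,r_1,\ldots\}$ is determined by the isomorphism type of $I$.
\end{lem}

\begin{proof}
The bijection $C\mapsto\iota(C)$ preserves sizes and inclusions. It also reflects inclusions: if $\iota(C)\subseteq\iota(C')$, then $\iota(C)=\iota(C'')$ for some $C''\subseteq C'$, and so $C=C''$. The maximal cliques are the sets $C_v\cup C_{v'}$ with $v,v'$ adjacent. The large cliques which are intersections of two distinct maximal ones are the sets $C_v$. So the weighted graph $\Delta_\omega(G)$ is recovered canonically from the frames of $I$. This gives the last assertion.

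Since $\Delta_\omega(G)$ is connected and the neighbours of a vertex have distinct weights, an automorphism of it is determined by the image of the vertex $1$. That image lies in $G$. So the automorphisms of $\Delta_\omega(G)$ are exactly the left translations. In particular $G$ acts faithfully on $I$.

Let $\alpha\in\Aut(I)$. After composing with an element of $G$, we may assume that $\alpha$ preserves each frame $\iota(C_g)$, $g\in G$. Let $P$ be the finite non-empty set of points lying on two blocks of $\iota(C_1)$. Then $\alpha$ preserves every translate of $P$. By 2-transitivity, for any points $x\neq y$ some translate of $P$ contains $x$ and not $y$. So $\alpha$ is the identity.
\end{proof}

\subsection{Adding blocks}

\begin{lem}\label{lem:add}
Each of the following \emph{additions} turns a stage into a stage with the same group. The old configuration is an induced subgraph of the new one, and the new marking extends the old one.
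\begin{enumerate}
\item Given a $k$-set $T$ of points lying in no block, add a block with point set $T'$ for each translate $T'$ of $T$.
\item Given a point $z$, add for each $g\in G$ a block whose only point is $gz$.
\item Raise the level from $n$ to $n+1$: add a block $\iota(u)$ for each new vertex $u$ of $\Theta_{n+1}(G)$, and for each new edge $uu'$ add a point lying on $\iota(u)$ and $\iota(u')$ only.
\end{enumerate}
In (2) and (3) the new vertices have trivial stabilizers.
\end{lem}

\begin{proof}
In (1) and (2), (A1) is clear. The new blocks have at most $k$ points, so they belong to no frame and, by Remark \ref{rem:bad}, to no bad triple.

In (3), every new edge has a new end, so the intersections of old blocks do not change. Let $u$ be a new vertex, and let $U$ consist of $u$ and its neighbours. The old vertices of $U$, if there are any, form a single clique $C_g$, and a new vertex of $U$ has no old neighbour outside $C_g$. Hence $\iota$ is injective on $U$, and $\iota(u)$ shares at most one point with any other block. This gives (A1), and (A2) follows by Remark \ref{rem:bad}.

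Moreover, the blocks meeting $\iota(u)$ are those of $\iota(U)$. Two distinct blocks of $\iota(U)$ meet exactly when the corresponding vertices are adjacent, and no three have a common point. So $\iota$ matches the large cliques containing $u$ with the frames containing $\iota(u)$.
\end{proof}

\subsection{Free extensions}

\begin{defn}
A set $A$ of vertices of a configuration is \emph{closed} if it contains:
\begin{itemize}
\item[(C1)] every point lying on two blocks of $A$;
\item[(C2)] every block containing $k$ points of $A$;
\item[(C3)] every secant of a triple $(\bb,p,q)$ with $\bb,p,q\in A$.
\end{itemize}
A \emph{gluing set} is a finite closed set among any five of whose blocks there are three with a common point.
\end{defn}

The empty set is a gluing set. Here are the others that we need. In an admissible configuration, let $S$ be a finite subset of a block $\bb$ with $|S|\geq k$, and let $p\notin\bb$. Suppose that for each $(k-1)$-subset $T$ of $S$ some block $\bb_T$ contains $T\cup\{p\}$. The \emph{fan} of $(S,p)$ consists of $S$, $p$, $\bb$ and all the $\bb_T$. By (A1), $\bb_T\cap\bb=T$. So the blocks $\bb_T$ are distinct, and the subgraph induced on the fan depends only on $|S|$.

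\begin{lem}\label{lem:fan}
A fan $A$ is a gluing set. If $\cc$ is a block with a single point $z$, and $z$ lies on no block of $A$, then $A\cup\{\cc\}$ is a gluing set too.
\end{lem}

\begin{proof}
If $T\neq T'$ and $q\neq p$ were a point of $\bb_T\cap\bb_{T'}$ outside $\bb$, then $(\bb,p,q)$ would have two secants. This gives (C1). Any $k$ points of $A$ lie on a block of $A$, which gives (C2). For (C3), note that $A$ has only one point outside $\bb$. If $q\neq q'$ are points of $A$ outside $\bb_T$, then $\bb$ is a secant of $(\bb_T,q,q')$, hence the only one.

Adding $\cc$ does not affect (C1) or (C2). A triple $(\cc,q,q')$ can have a secant only if $k=2$, and then (C3) follows from (C2). Finally, all the blocks other than $\bb$ and $\cc$ contain $p$.
\end{proof}

Let $(G,I)$ be a stage, and let $f\colon A\to A'$ be an isomorphism between the configurations induced on two gluing sets. Put $G^*=G*\langle t\rangle$. The \emph{free extension along $f$} is the configuration $I^*$ obtained from $G^*\times I$ by the identifications
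\[
(\gamma g,x)=(\gamma,gx)\quad(g\in G,\ x\in I),\qquad(\gamma t,a)=(\gamma,f(a))\quad(a\in A).
\]
The group $G^*$ acts on it, and $t$ extends $f$.

Let $\TT$ be the Bass--Serre tree of $G^*$. Its vertices are the cosets $\gamma G$, and each $\gamma\in G^*$ gives an edge $e$ joining $\gamma G$ to $\gamma tG$. The action on edges is free. Over each vertex $\sigma=\gamma G$ we have a copy $I_\sigma=\gamma I$ of $I$, and the two copies at the ends of $e$ are glued along $A_e=\gamma A'=\gamma tA$.

Because $\TT$ is a tree, each copy embeds in $I^*$ as an induced subgraph. We identify $I$ with the copy over the vertex $G$. For a vertex $x$ of $I^*$, the set $\TT_x=\{\sigma: x\in I_\sigma\}$ spans a subtree, which contains an edge $e$ exactly when $x\in A_e$. If $x\notin A_e$ we say that $x$ \emph{lies on} the side of $e$ containing $\TT_x$. Adjacent vertices of $I^*$ have intersecting subtrees. So a common neighbour of two vertices on opposite sides of $e$ belongs to $A_e$.

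\begin{lem}\label{lem:free}
The pair $(G^*,I^*)$, with the equivariant extension of the marking, is a stage. A non-trivial element of $G$ fixes no vertex of $I^*$ outside $I$.
\end{lem}

\begin{proof}
Step 1: each copy $I_\sigma$ is closed in $I^*$. Let $x\notin I_\sigma$. Let $\tau$ be the vertex of $\TT_x$ nearest to $\sigma$, and let $e$ be the first edge from $\tau$ towards $\sigma$. Then $x\in I_\tau\setminus A_e$, and every neighbour of $x$ in $I_\sigma$ belongs to $A_e$. Since $A_e$ is closed in $I_\tau$, we get (C1) and (C2) for all the copies.

Suppose that $x$ is a secant of $(\bb,p,q)$, where $\bb,p,q\in I_\sigma$. Then $p,q\in A_e$. If $\bb\notin A_e$, then $\bb$ and $x$ lie on opposite sides of $e$, so $x$ has $k+1$ points in $A_e$. This contradicts (C2) for $A_e$. So $\bb\in A_e$. By (C1) for $I_\tau$, the common points of $\bb$ and $x$ are in $I_\tau$. Thus $x$ is a secant of $(\bb,p,q)$ inside $I_\tau$, contradicting (C3) for $A_e$.

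Applying (C2) to the copies at the two ends of an edge $e$, we get:
\begin{equation}\tag{$*$}
\text{a block outside $A_e$ has at most $k-1$ points in $A_e$.}
\end{equation}
Also, by the Helly property of subtrees, for any finite set of blocks either one copy contains all of them, or two of them lie on opposite sides of some edge. In the first case, by (C1), that copy also contains every point lying on two of them.

Step 2: $I^*$ is admissible. By the last remarks, (A1) follows from (A1) in $I$ and from $(*)$. Suppose that $\{\xx,\yy,\zz\}$ is a bad triple. It cannot lie in one copy, so we may assume that $\xx$ and $\yy$ lie on opposite sides of an edge $e$.

If $\zz\notin A_e$, then one of the three blocks is alone on its side. By Remark \ref{rem:bad} it has $k+1$ points in $A_e$, contradicting $(*)$. So $\zz\in A_e$. In a bad triple each block shares $k-1$ points with at least one other, so we may assume that $|\xx\cap\zz|=k-1$. By Remark \ref{rem:bad} there are two points $p,q\in\xx\cap\yy$ outside $\zz$, and they belong to $A_e$. Then $\xx$ is a secant of $(\zz,p,q)$. This contradicts (C3) for the copy at the end of $e$ on the side of $\yy$.

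Step 3: every frame lies in exactly one copy. Suppose that two blocks $\xx,\yy$ of a frame lie on opposite sides of $e$. The blocks of the frame on the side of $\yy$ meet $\xx$ in distinct points of $A_e$. By $(*)$ there are at most $k-1$ of them. The same bound holds on the other side, and at most four blocks of the frame belong to $A_e$. So the frame has at most $2k+2<r$ blocks, a contradiction. Nor can a frame lie in two copies, since it would then lie in some $A_e$.

By (C1), a set of blocks of a copy is a frame there exactly when it is a frame of $I^*$. The graph $\Theta_n(G^*)$ is a disjoint union of translates of $\Theta_n(G)$, one for each vertex of $\TT$. So the marking extends. Every vertex and every edge of $I^*$ is a translate of one in $I$, so there are finitely many orbits.

Finally, if $g\in G$ fixes $x\notin I$, then $g$ fixes the first edge on the path from the vertex $G$ to $\TT_x$. So $g=1$.
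\end{proof}

Every $\gamma\in G^*$ has a unique reduced form $g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_l}g_l$, where $g_i\in G$, $\varepsilon_i=\pm1$, and $g_i\neq1$ whenever $\varepsilon_i=-\varepsilon_{i+1}$. For $V\subseteq G$, let $W(V)$ be the set of those $\gamma$ for which all the $g_i$ lie in $V$.

Fix a finite set $D\subseteq I$ which contains $A\cup A'$, a vertex from each orbit, and both ends of an edge from each orbit. Let $E=\{g\in G: gD\cap D\neq\emptyset\}$. This is a finite union of cosets of vertex stabilizers.

\begin{lem}\label{lem:short}
If $x\in D$, $\gamma\in G^*$ and $d(x,\gamma x)\leq7$ in $I^*$, then $\gamma\in W(E^8)$.
\end{lem}

\begin{proof}
Write $\gamma$ in reduced form, and put $\gamma_0=1$ and $\gamma_{i+1}=\gamma_ig_it^{\varepsilon_{i+1}}$. The geodesic from $G$ to $\gamma G$ in $\TT$ has vertices $\gamma_iG$. The gluing set between $\gamma_iG$ and $\gamma_{i+1}G$ is contained in $\gamma_ig_iD\cap\gamma_{i+1}D$. A path from $x$ to $\gamma x$ meets all these gluing sets. So for each $i$ there is a path of length at most 7 in $I^*$ from $D$ to $g_iD$.

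Consider two successive visits of this path to $I$. Either they are adjacent, or the path leaves $I$ and returns through one and the same gluing set, which is a $G$-translate of $A$ or of $A'$. In both cases the two vertices lie in a common $G$-translate of $D$. So $D$ and $g_iD$ are linked by a chain of at most seven further translates of $D$, with consecutive terms intersecting. Hence $g_i\in E^8$.
\end{proof}

\subsection{A limit of stages}

Let $(G,I)$ be a stage. Call a normal subgroup $N$ of $G$ \emph{distant} if $d(x,\nu x)\geq8$ for every vertex $x$ and every non-trivial $\nu\in N$.

\begin{lem}\label{lem:quotient}
If $N$ is distant, then $(G/N,I/N)$ is a stage, with the induced marking. The quotient map is injective on the points of each block, and the vertex stabilizers of $I/N$ are the images of those of $I$.
\end{lem}

\begin{proof}
The quotient map restricts to an isomorphism from the subgraph induced on any ball of radius 3 onto the subgraph induced on the corresponding ball of $I/N$. A violation of (A1) or (A2) lies within distance 3 of one of its blocks. So does a frame, together with all the points lying on two of its blocks. Hence $I/N$ is admissible, and its frames correspond bijectively to the $N$-orbits of frames of $I$. Likewise, the large cliques of $\Theta_n(G/N)$ correspond to the $N$-orbits of large cliques of $\Theta_n(G)$. The rest is clear.
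\end{proof}

An \emph{extension move along $f$} passes from $(G,I)$ to $(G^*/N,I^*/N)$, where $I^*$ is the free extension along $f$ and $N$ is a distant normal subgroup such that $G\to G^*/N$ is onto. A \emph{move} is an addition or an extension move. Each move gives an epimorphism of groups and an equivariant map of configurations. This map respects the markings and is injective on the points of each block.

We now attach \emph{tasks} to finite tuples of vertices. A task does nothing if the tuple is not of the indicated form.
\begin{itemize}
\item[(a)] Given $k$ distinct points lying in no block, add a block through them.
\item[(b)] Given two tuples $(a_1,\ldots,a_m,p)$ and $(a'_1,\ldots,a'_m,p')$ as in (R1), first add blocks until both fans exist. Then make an extension move along the isomorphism of fans which sends the first tuple to the second.
\item[(c)] Given $(S,p,z)$ as in (R2), first add blocks until the fan $A$ of $(S,p)$ exists. If $z$ lies on no block of $A$, use Lemma \ref{lem:add}(2) to add a block whose only point is $z$, and adjoin this block to $A$. Then make an extension move along the identity map of $A$.
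\end{itemize}
In task (c), $z$ lies on a block $\cc\in A$, but $z\notin A$. So in $I^*$ the points $t^jz$, $j\in\Zz$, are distinct points of $\cc$, while $t$ fixes $S\cup\{p\}$ pointwise. This remains true of their images after any number of moves.

Call an infinite sequence of moves \emph{complete} if:
\begin{itemize}
\item it starts from the initial stage over a group enumerated by $s_1,s_2,\ldots$ (repetitions allowed);
\item it raises the level infinitely often, and uses Lemma \ref{lem:add}(2) only within task (c);
\item for every tuple of vertices of every stage, each task is carried out on the image of the tuple at arbitrarily late times.
\end{itemize}
All the stages are countable. So, as long as the required extension moves exist, the usual bookkeeping produces a complete sequence.

\begin{prop}\label{prop:limit}
Let $(G_\infty,I_\infty)$ be the direct limit of a complete sequence. Then $I_\infty$ is a countable Steiner $k$-system with a marking of level $\omega$. The group $G_\infty$ is rich, equals $\Aut(I_\infty)$, and is maximal-closed on the points.
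\end{prop}

\begin{proof}
An equality or an incidence holds in the limit exactly when it holds at all sufficiently late stages. So (A1) passes to the limit, and by task (a) any $k$ distinct points lie in exactly one block.

The markings induce a map $\iota$ on $\Theta_\omega(G_\infty)$. A large clique comes from some stage, and gives a frame of the same size at all later stages, hence in the limit. A frame of the limit lifts to a frame of some stage, so it comes from a large clique. If two large cliques give the same frame in the limit, then they do so at some stage, and they coincide there. So $\iota$ is a marking.

A tuple of the limit which is as in (R1) or (R2) comes from a tuple which has that form at all late stages. So tasks (b) and (c) give (R1) and (R2).

Every block of the limit has at least $k$ points. Indeed, the only blocks created with fewer points are the translates of the one added in task (c), and these become infinite at once. There is more than one block, because frames exist. So by (R1) the group is transitive on blocks. Any frame contains a triple $(S,p,z)$ as in (R2), so some block is infinite, and hence all are.

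Lemma \ref{lem:rigid} now gives $G_\infty=\Aut(I_\infty)$. This group is closed and proper, and it is maximal-closed by Proposition \ref{prop:rich}.
\end{proof}

\subsection{Small sets}\label{sub:small}

From now until the end of this section, $G$ is a countable acylindrically hyperbolic group with no non-trivial finite normal subgroup. We need extension moves which return to $G$ itself. They come from the following proposition.

\begin{prop}\label{prop:small}
There is a family of subsets of $G$, called \emph{small}, with these properties:
\begin{enumerate}
\item Finite sets are small. Subsets, inverses, finite unions and finite products of small sets are small.
\item For every small $V$ there is a retraction $\rho\colon G*\langle t\rangle\to G$ such that $\rho(W(V))$ is small and no non-trivial element of $W(V)$ lies in $\ker\rho$.
\end{enumerate}
\end{prop}

We use the following consequence of the theory of hyperbolically embedded subgroups.

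\begin{fact}[{\cite[Theorem 1.2]{Osi}, \cite[Theorem 2.24 and Proposition 4.14]{DGO}}]\label{fac:DGO}
There are a proper free subgroup $F<G$ of finite rank at least 2, a set $Z$ such that $Z\cup F$ generates $G$, and a constant $\theta_0$ with the following property. In the Cayley graph of $G$ over the alphabet $Z\sqcup F$, call an edge an \emph{$F$-edge} if it is labelled by a letter of $F$. Suppose that one side of a geodesic quadrilateral is an $F$-edge in a left coset $Y$ of $F$, and that the other sides contain no $F$-edge in $Y$. Then the label of that side has length at most $\theta_0$ in a fixed free basis of $F$.
\end{fact}

(The cited results give hyperbolically embedded free subgroups of ranks 2 and 3, at least one of which is proper. They bound the label in a relative metric whose balls are finite.)

For $x\in G$ choose a point $\pi_F(x)\in F$ nearest to $x$ in this Cayley graph, in such a way that $\pi_F(fx)=f\pi_F(x)$ for $f\in F$. For a coset $Y=gF$ put $\pi_Y(x)=g\pi_F(g^{-1}x)$. These projections are $G$-equivariant, and $\pi_Y$ is the identity on $Y$. Let $d_Y(x,y)$ be the length of $\pi_Y(x)^{-1}\pi_Y(y)$ in the free basis, and let $\theta=2\theta_0$. The next lemma is a version of the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}; part (2) is Behrstock's inequality.

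\begin{lem}\label{lem:proj}
Let $Y\neq Y'$ be left cosets of $F$, and let $x,x'\in G$.
\begin{enumerate}
\item $d_Y(y_1,y_2)\leq\theta$ for all $y_1,y_2\in Y'$.
\item Either $d_Y(x,y')\leq\theta$ for all $y'\in Y'$, or $d_{Y'}(x,y)\leq\theta$ for all $y\in Y$.
\item Only finitely many cosets $Y''$ satisfy $d_{Y''}(x,x')>\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that some geodesic from $x$ to $x'$ has no $F$-edge in $Y$. Then $d_Y(x,x')\leq\theta_0$, by Fact \ref{fac:DGO} applied to the quadrilateral $x,\pi_Y(x),\pi_Y(x'),x'$. This gives (3), and also (1) with the bound $\theta_0$. For (2), assume by symmetry that $x$ is at least as close to $Y$ as to $Y'$. Then a geodesic from $x$ to $\pi_Y(x)$ has no $F$-edge in $Y'$. So $d_{Y'}(x,\pi_Y(x))\leq\theta_0$, and we conclude by (1) with the bound $\theta_0$.
\end{proof}

Call a subset of $F$ \emph{sparse} if some reduced word is a subword of none of its elements. Finite sets and cyclic subgroups are sparse, and $F$ is not. Subsets and inverses of sparse sets are sparse. If $P_1$ omits $u_1$ and $P_2$ omits $u_2$, then both $P_1\cup P_2$ and $P_1P_2$ omit any reduced word of the form $u_1uu_2$. So finite unions and products of sparse sets are sparse.

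For $g\in G$ put
\[
\Lambda(g)=\{\pi_Y(1)^{-1}\pi_Y(g): Y\in G/F\}\subseteq F,
\]
and let $\Lambda(V)$ be the union of the $\Lambda(v)$ for $v\in V$. By equivariance, $\pi_Y(x)^{-1}\pi_Y(xg)\in\Lambda(g)$ for all $x$ and $Y$. Define $V$ to be \emph{small} if $\Lambda(V)$ is sparse.

\begin{proof}[Proof of Proposition \ref{prop:small}]
We have $\Lambda(g^{-1})=\Lambda(g)^{-1}$ and $\Lambda(gh)\subseteq\Lambda(g)\Lambda(h)$, and $\Lambda(g)$ is finite by Lemma \ref{lem:proj}(3). This proves (1). For (2), we may assume that $1\in V=V^{-1}$. Let $B$ be the ball of radius $\theta$ in $F$.

Step 1: we may assume that $V\cap F=\{1\}$. Fix $h\notin F$. By Lemma \ref{lem:proj}(1) the set $\pi_F(hF)$ is finite. Hence $F\cap hFh^{-1}$, which preserves this set, is trivial. Put $P=\pi_F(hF)\Lambda(h^{-1})B$, a finite set. Choose $f\in F$ outside the sparse set $\Lambda(V)P^{-1}$, and put $c=fh$.

Suppose that $v=cyc^{-1}\in V$ for some non-trivial $y\in F$. The element $y'=hyh^{-1}$ is not in $F$, so by Lemma \ref{lem:proj}(1),
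\[
\pi_F(v)=f\pi_F(y'f^{-1})\in f\pi_F(y')B\subseteq f\pi_F(hy)\Lambda(h^{-1})B\subseteq fP.
\]
As $\pi_F(v)\in\Lambda(V)$, this contradicts the choice of $f$. So the small set $c^{-1}Vc$ meets $F$ trivially. If the retraction $t\mapsto w$ works for $c^{-1}Vc$, then $t\mapsto cwc^{-1}$ works for $V$.

Step 2: the choice of $\rho$. Write $\Lambda=\Lambda(V)$. The set $\Lambda B^4\Lambda$ is sparse and symmetric. Let $w\in F$ be a non-trivial cyclically reduced word containing a word that this set omits. Then no non-zero power of $w$ lies in $\Lambda B^4\Lambda$. Define $\rho(t)=w$.

An element of $W(V)$ outside $G$ has image
\[
g=v_0w^{m_1}v_1\cdots w^{m_n}v_n,
\]
where $n\geq1$, $m_i\neq0$, $v_i\in V$, and $v_i\neq1$ for $0<i<n$. We will show that $g\neq1$ and that
\begin{equation}\tag{$\dagger$}
\Lambda(g)\subseteq B\Lambda\langle w\rangle\Lambda B.
\end{equation}
The right hand side is a sparse set independent of $g$, so this will finish the proof.

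Step 3: the cosets along the word. Put $y_0=1$, $x_i=y_{i-1}v_{i-1}$ and $y_i=x_iw^{m_i}$, so that $x_{n+1}=g$. For $1\leq i\leq n$ let $Y_i=x_iF=y_iF$. Consecutive cosets are distinct by Step 1. We have
\[
\pi_{Y_i}(y_{i-1})^{-1}\pi_{Y_i}(x_{i+1})\in\Lambda w^{m_i}\Lambda,\qquad\text{and so}\qquad d_{Y_i}(y_{i-1},x_{i+1})>4\theta.
\]
We claim that $d_{Y_i}(1,y_{i-1})\leq\theta$ for all $i$. This is trivial for $i=1$. If it holds for some $i<n$, then $d_{Y_i}(1,x_{i+1})>3\theta$. As $x_{i+1}\in Y_{i+1}$, Lemma \ref{lem:proj}(2) gives $d_{Y_{i+1}}(1,y_i)\leq\theta$, as required. The same induction from the other end gives $d_{Y_i}(x_{i+1},g)\leq\theta$.

Therefore $d_{Y_i}(1,g)>2\theta$, and in particular $g\neq1$. Also, $\pi_{Y_i}(1)^{-1}\pi_{Y_i}(g)$ lies in the right hand side of $(\dagger)$.

Step 4: the other cosets. Let $Y$ be different from all the $Y_i$. For each $i$, the set $\pi_Y(Y_i)$ lies within $\theta$ of $\pi_Y(1)$ or within $\theta$ of $\pi_Y(g)$. Otherwise two applications of Lemma \ref{lem:proj}(2) would give $d_{Y_i}(1,g)\leq2\theta$. Let $i$ be the last index for which the first alternative holds, or $0$ if there is none. Then $d_Y(1,y_i)\leq\theta$ and $d_Y(x_{i+1},g)\leq\theta$. Since $x_{i+1}=y_iv_i$, we get $\pi_Y(1)^{-1}\pi_Y(g)\in B\Lambda B$. This proves $(\dagger)$.
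\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2). Assume (2), for an arbitrary countable group. The stabilizer in $S_\omega$ of a non-empty proper subset, or of a non-trivial partition into classes of equal size, is closed, proper and uncountable. So a countable maximal-closed group is primitive. The orbits of a finite normal subgroup form an invariant partition into finite sets, so such a subgroup is trivial. This gives (1).

Assume (1), and let $s_1,s_2,\ldots$ enumerate $G$. We build a complete sequence in which every group is $G$, every map between the groups is the identity, and every vertex stabilizer is small. The initial stage has trivial stabilizers. After an addition, a new stabilizer is either trivial or a finite union of cosets of a subgroup of a point stabilizer. So it is small.

Suppose that an extension move along $f$ is required. The set $E$ of Lemma \ref{lem:short} is small. Let $\rho$ be given by Proposition \ref{prop:small} for $V=E^8$, and put $N=\ker\rho$. Suppose that $\nu\in N$ moves some vertex $x$ of $I^*$ by at most 7. After conjugating we may assume that $x\in D$. Then $\nu\in W(V)$ by Lemma \ref{lem:short}, so $\nu=1$. Thus $N$ is distant, and $\rho$ identifies $G^*/N$ with $G$. For $x\in D$, Lemma \ref{lem:short} also gives $G^*_x\subseteq W(V)$, so $\rho(G^*_x)$ is small. Every stabilizer of the new stage is conjugate to one of these groups.

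So a complete sequence exists, and its limit group is $G$. Proposition \ref{prop:limit} gives (3), and Corollary \ref{cor:definable} gives the statement about reducts.

Finally, there are $2^{\aleph_0}$ choices of the set $\{r_0,r_1,\ldots\}$ in Assumption \ref{asm}. By Lemma \ref{lem:rigid} they give pairwise non-isomorphic systems. A group with two orbits on $(k+1)$-tuples of distinct points preserves at most two Steiner $k$-systems. So we obtain $2^{\aleph_0}$ conjugacy classes of subgroups of $S_\omega$.
\end{proof}

\section{A simple group which is maximal in every degree}

In this section we run the construction of Section 1 for all $k$ at once, and we let the group change.

\begin{thm}\label{thm:simple}
Every non-cyclic torsion-free hyperbolic group $G_0$ has a simple torsion-free quotient $G$ with the following properties:
\begin{enumerate}
\item For every $k\geq2$, $G$ is the automorphism group of a countable Steiner $k$-system $I^k$, and it is $k$-transitive and maximal-closed on the points of $I^k$.
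\item A non-trivial element of $G$ fixes only finitely many points of $I^k$.
\item Every 2-transitive action of $G$ is isomorphic to its action on the points of some $I^k$.
\end{enumerate}
\end{thm}

The action on the points of $I^k$ is not $(k+1)$-transitive. So, taking $G_0$ free of rank 2, we get the answer to \cite[Question 6.2]{HO}.

\begin{cor}
There is a 2-generated simple group which has a faithful $k$-transitive action for every $k$, but has no highly transitive action.
\end{cor}

We need the following facts about hyperbolic groups.

\begin{fact}\label{fac:qc}
In a hyperbolic group, cyclic subgroups are quasiconvex. Quasiconvexity of subgroups is preserved by conjugation, by finite intersections \cite{Sho}, and by passing to supergroups in which they have finite index. For each quasiconvex subgroup $H$ there is a number $l$ such that the pointwise stabilizer of any $l$ distinct left cosets of $H$ is finite \cite{GMRS}.
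\end{fact}

A \emph{quasiconvex product} is a set $g_0K_1g_1\cdots K_ng_n$, where the $g_i$ are elements and the $K_i$ are quasiconvex subgroups. The $K_i$ are its \emph{members}.

\begin{fact}[{\cite[Theorems 1 and 3]{Min}}]\label{fac:Min}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, and let $Q\subseteq\Gamma$ be a finite union of quasiconvex products. Let $H_1,\ldots,H_n$ be non-cyclic subgroups, none of which has a finite index subgroup conjugate into a member of one of these products. Then there is an epimorphism $\phi$ from $\Gamma$ onto a non-cyclic torsion-free hyperbolic group $\bar\Gamma$ such that:
\begin{enumerate}
\item $\phi(H_i)=\bar\Gamma$ for each $i$;
\item $\phi$ is injective on $Q$, and maps quasiconvex subsets of $Q$ to quasiconvex sets;
\item two elements of $Q$ with conjugate images are conjugate in $\Gamma$;
\item for $a\in Q$, the centralizer of $\phi(a)$ is the image of the centralizer of $a$.
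\end{enumerate}
\end{fact}

\begin{lem}\label{lem:qc}
Suppose that the group $\Gamma$ of a stage is hyperbolic and that all vertex stabilizers are quasiconvex. Then the same is true after any addition, and in any free extension.
\end{lem}

\begin{proof}
For additions this follows from Fact \ref{fac:qc}. The group $\Gamma^*=\Gamma*\langle t\rangle$ is hyperbolic. Generate it by $t$ and a finite generating set of $\Gamma$. Let $x\in D$ and $\gamma\in\Gamma^*_x$, and use the notation of the proof of Lemma \ref{lem:short}. A prefix of a geodesic word for $\gamma$ has the form $\gamma_ih$, where $h$ is a prefix of a geodesic word for $g_i$.

Since $x=\gamma x$ lies in every gluing set between $I$ and $\gamma I$, both $a=\gamma_i^{-1}x$ and $g_i^{-1}a$ belong to $D$. So $g_i\in\Gamma_ac$, where $c$ belongs to a finite set independent of $\gamma$. By quasiconvexity, $h\in\Gamma_ac'$, where $c'$ belongs to another such finite set. Thus $(\gamma_ih)^{-1}x=c'^{-1}a$ takes only finitely many values. So all the prefixes lie in finitely many right cosets of $\Gamma^*_x$, and $\Gamma^*_x$ is quasiconvex.
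\end{proof}

\subsection*{The construction}

At each time we have a non-cyclic torsion-free hyperbolic quotient $\Gamma$ of $G_0$, and stages over $\Gamma$ for finitely many values of $k$, with quasiconvex vertex stabilizers. Let $J$ be the disjoint union of their configurations. The elements $s_i$ are the images of a fixed enumeration of $G_0$. For $g\in\Gamma\setminus\{1\}$, let $\Per(g)$ be the set of vertices of $J$ with a finite $\langle g\rangle$-orbit. It is finite by Fact \ref{fac:qc}.

We also keep a finite set $L$ of non-trivial \emph{protected} elements. At the start $J$ is empty and $L=\{g_0\}$, for any non-trivial $g_0\in G_0$. We will maintain $\Per(g_0)=\emptyset$, so that $\Gamma$ has no finite orbit on $J$.

We interleave three kinds of steps:
\begin{itemize}
\item for each $k$, we introduce at some time the initial stage over the current group;
\item we make the moves needed for the sequence belonging to each $k$ to be complete;
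\item for each element of $G_0$, we put its image into $L$ at some time, unless that image is already trivial.
\end{itemize}
It remains to describe the extension moves. Enumerate the finite subsets of $G_0$ as $Y_1,Y_2,\ldots$. Suppose that the $j$-th extension move is required, in one of the stages, along a map $f$. Form the free extension of that stage along $f$, and of all the other stages along the empty map, using the same letter $t$. Let $J^*$ be the union of the resulting configurations, and let $D$ be the union of the corresponding finite sets. Put
\[
E^*=\{\gamma\in\Gamma^*:\gamma D\cap D\neq\emptyset\},\qquad Q=(E^*)^8\cup\bigcup_{g\in L}\langle g\rangle.
\]
By Lemma \ref{lem:qc}, $Q$ is a finite union of quasiconvex products whose members are vertex stabilizers or cyclic groups. Every edge of $J^*$ lies in a translate of $D$. So $Q$ contains every element which moves some $x\in D$ by at most 7.

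Let $H_1=\Gamma$. Let $H_2$ be the subgroup generated by the image of $Y_j$ if this subgroup is non-cyclic and has no finite orbit on $J$, and let $H_2=\Gamma$ otherwise. By the last part of Lemma \ref{lem:free}, neither group has a finite orbit on $J^*$. Being torsion-free and non-cyclic, neither is virtually cyclic. So Fact \ref{fac:Min} applies to $\Gamma^*$ and gives an epimorphism $\phi$.

Since $\phi$ is injective on $Q$, its kernel $N$ is distant and the protected elements remain non-trivial. Since $\phi(\Gamma)=\phi(\Gamma^*)$, passing to $J^*/N$ is an extension move in each stage. The new stabilizers are conjugates of the groups $\phi(\Gamma^*_x)$ for $x\in D$, so they are quasiconvex.

\begin{lem}\label{lem:per}
In this move, for $g\in L$, every vertex of $\Per(\phi(g))$ is the image of a vertex of $\Per(g)$.
\end{lem}

\begin{proof}
Suppose that $\phi(g^m)$, with $m\geq1$, fixes the image of $cx$, where $c\in\Gamma^*$ and $x\in D$. Then $\phi(c^{-1}g^mc)=\phi(a)$ for some $a\in\Gamma^*_x\subseteq Q$. By Fact \ref{fac:Min}(3), $a=b^{-1}g^mb$ for some $b\in\Gamma^*$. So $\phi(cb^{-1})$ centralizes $\phi(g^m)$. By Fact \ref{fac:Min}(4) it equals $\phi(u)$ for some $u$ commuting with $g^m$. The vertex $ubx$ is fixed by $g^m$ and has the same image as $cx$. It lies in $J$ by Lemma \ref{lem:free}.
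\end{proof}

The other steps create only vertices with trivial stabilizers, except for the blocks added through $k$-sets. If such a block has a finite $\langle g\rangle$-orbit, then so do its $k$ points. Hence $\Per(g_0)$ stays empty, and the construction can go on.

Let $G$ be the limit group, and let $I^k$ be the limit of the sequence belonging to $k$. Then $G$ is torsion-free, and Theorem \ref{thm:simple}(1) holds by Proposition \ref{prop:limit}. From now on $J$ is the disjoint union of all the $I^k$, and $\Per(g)$ refers to it.

\begin{lem}\label{lem:subgroups}
For every non-trivial $g\in G$ the set $\Per(g)$ is finite. Every proper non-abelian subgroup of $G$ has a finite orbit on $J$.
\end{lem}

\begin{proof}
Consider a time at which a preimage of $g$ is protected. By Lemma \ref{lem:per} and the remark following it, every point of $\Per(g)$ is the image of one of the finitely many points which are periodic at that time. Every block of $\Per(g)$ is either the image of a block which is periodic at that time, or is determined by points of $\Per(g)$. This proves the first assertion.

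Let $M<G$ be proper and non-abelian, and let $K$ be a finitely generated non-abelian subgroup of $M$. It is generated by the image of some $Y_j$, and this set generates a non-cyclic group at every time. Since $K\neq G$, that group had a finite orbit at the $j$-th extension move. So the union $P_K$ of the finite orbits of $K$ on $J$ is non-empty. It is finite by the first assertion, and it decreases as $K$ grows. Choose $K$ with $P_K$ minimal. Then $P_K=P_{\langle K,h\rangle}$ for every $h\in M$, so $P_K$ is $M$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Part (2) follows from Lemma \ref{lem:subgroups}. For the rest, note that finitely many blocks never cover a Steiner system. Indeed, there are infinitely many blocks through a given point, and any further block is infinite and meets each of the given ones in a finite set.

We show that $G$ is simple. A non-trivial normal subgroup $N$ is transitive on the points of every $I^k$, by primitivity. So it has no finite orbit on points or on blocks. If $N\neq G$, then $N$ is abelian by Lemma \ref{lem:subgroups}, and so it is regular on the points of $I^2$. Let $x$ be such a point and take a non-trivial $g\in G_x$. The group $N\langle g\rangle$ is transitive and not regular, hence non-abelian, and it has no finite orbit on $J$. So it equals $G$, and $G_x$ is cyclic. But $G_x$ contains a subgroup acting 2-transitively on the other points of a block through $x$, a contradiction.

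Now let $M$ be a point stabilizer in a 2-transitive action of $G$. The action is faithful and $M$ is a maximal subgroup. If $M$ were abelian, the action would be sharply 2-transitive, and $G$ would contain an involution. So $M$ has a finite orbit $\Omega$ on the vertices of some $I^k$. By maximality $M$ is the setwise stabilizer of $\Omega$, and the given action is the action on the translates of $\Omega$.

As $G$ has no finite orbits, Neumann's separation lemma gives a translate of $\Omega$ disjoint from $\Omega$. By 2-transitivity any two distinct translates are disjoint. Hence $G_x\leq M$ for $x\in\Omega$. If $x$ is a point, then $G_x$ is maximal, so $M=G_x$ and we are done.

Suppose that $x$ is a block $\bb$. The orbits of $G_\bb$ on points are $\bb$ and its complement, and $G_\bb$ preserves the union of the blocks in $\Omega$. This union is not everything, so $\Omega=\{\bb\}$. Thus $G$ is 2-transitive on the blocks of $I^k$, and any two blocks meet.

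Take a maximal frame, which exists because $I^k$ is marked. Let $P$ be the finite set of points lying on two of its blocks, and choose $k-1$ points outside $P$. Infinitely many blocks contain these $k-1$ points, and they are otherwise pairwise disjoint. So one of them misses $P$. Adjoining it gives a larger frame, a contradiction. This proves (3).
\end{proof}

\section{Open questions}

Theorem \ref{thm:main} applies to any countable group with a family of small sets as in Proposition \ref{prop:small}. We do not know how far this goes in higher rank.

\begin{question}
Is $PSL_3(\Zz)$ isomorphic to a maximal-closed subgroup of $S_\omega$?
\end{question}

The countable examples in \cite{BR,KS} and in this paper are all non-amenable.

\begin{question}
Is there a countable amenable maximal-closed subgroup of $S_\omega$?
\end{question}

They are also all 2-transitive, and each is the automorphism group of a Steiner system.

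\begin{question}
Is there a countable maximal-closed group which is not 2-transitive? For instance, is $PGL_5(\Qq)$ maximal-closed in its action on the 2-dimensional subspaces of $\Qq^5$?
\end{question}

\begin{thebibliography}{GMRS98}

\bibitem[AK18]{AK} L.~Agarwal and M.~Kompatscher. $2^{\aleph_0}$ pairwise nonisomorphic maximal-closed subgroups of $\mathrm{Sym}(\mathbb{N})$ via the classification of the reducts of the Henson digraphs. \emph{J. Symb. Log.} 83 (2018).

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem[BM16]{BM} M.~Bodirsky and D.~Macpherson. Reducts of structures and maximal-closed permutation groups. \emph{J. Symb. Log.} 81 (2016).

\bibitem[BR13]{BR} F.~Bogomolov and M.~Rovinsky. Collineation group as a subgroup of the symmetric group. \emph{Cent. Eur. J. Math.} 11 (2013).

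\bibitem[Cam76]{Cam} P.~J.~Cameron. Transitivity of permutation groups on unordered sets. \emph{Math. Z.} 148 (1976).

\bibitem[Cha12]{Cha} V.~Chaynikov. \emph{Properties of hyperbolic groups: free normal subgroups, quasiconvex subgroups and actions of maximal growth}. PhD thesis, Vanderbilt University, 2012.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245 (2017).

\bibitem[FLMS22]{FLMS} P.~Fima, F.~Le Ma\^itre, S.~Moon and Y.~Stalder. A characterization of high transitivity for groups acting on trees. \emph{Discrete Anal.} 2022:8.

\bibitem[GMRS98]{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev. Widths of subgroups. \emph{Trans. Amer. Math. Soc.} 350 (1998).

\bibitem[Hod93]{Hod} W.~Hodges. \emph{Model theory}. Cambridge University Press, 1993.

\bibitem[HO16]{HO} M.~Hull and D.~Osin. Transitivity degrees of countable groups and acylindrical hyperbolicity. \emph{Israel J. Math.} 216 (2016).

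\bibitem[JZ08]{JZ} M.~Junker and M.~Ziegler. The 116 reducts of $(\Qq,<,a)$. \emph{J. Symb. Log.} 73 (2008).

\bibitem[KS16]{KS} I.~Kaplan and P.~Simon. The affine and projective groups are maximal. \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem[LM22]{LM} A.~Le Boudec and N.~Matte Bon. Triple transitivity and non-free actions in dimension one. \emph{J. London Math. Soc.} 105 (2022).

\bibitem[MN90]{MN} H.~D.~Macpherson and P.~M.~Neumann. Subgroups of infinite symmetric groups. \emph{J. London Math. Soc.} 42 (1990).

\bibitem[Men72]{Men} E.~Mendelsohn. Every group is the collineation group of some projective plane. \emph{J. Geom.} 2 (1972).

\bibitem[Min05]{Min} A.~Minasyan. On residualizing homomorphisms preserving quasiconvexity. \emph{Comm. Algebra} 33 (2005). arXiv:math/0406126.

\bibitem[Ols93]{Ols} A.~Yu.~Ol'shanskii. On residualing homomorphisms and $G$-subgroups of hyperbolic groups. \emph{Internat. J. Algebra Comput.} 3 (1993).

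\bibitem[Osi16]{Osi} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem[Sho91]{Sho} H.~Short. Quasiconvexity and a theorem of Howson's. In \emph{Group theory from a geometrical viewpoint}, World Scientific, 1991.

\bibitem[Tho91]{Tho} S.~Thomas. Reducts of the random graph. \emph{J. Symb. Log.} 56 (1991).

\end{thebibliography}

\end{document}
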